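\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\dg}{\mathsf d}
\newcommand{\eps}{\varepsilon}

\title{Sums of digits of polynomial values and change of base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sum of digits, polynomial values, multiplicative independence, recentring, Gowers norms}
\subjclass[2020]{11A63, 11K16, 11L15, 11B30}

\begin{document}

\begin{abstract}
Let $s_g(n)$ be the sum of the base $g$ digits of $n$. La Bret\`eche, Stoll and Tenenbaum proved that the ratios $s_b(n)/s_a(n)$ are dense in $(0,\infty)$ when $a$ and $b$ are multiplicatively independent. We prove an exact form of this theorem along every polynomial sequence. In any closed cone inside the open positive quadrant, the pair $(s_a(P(n)),s_b(P(n)))$ takes all but finitely many of the values allowed by congruences modulo $a-1$ and $b-1$. For every $d\ge1$ and every rational $\tau>0$, the equation $s_b(n^d)=\tau s_a(n^d)$ has $\gg x^c$ solutions $n\le x$, with an explicit $c>0$.
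\end{abstract}

\maketitle

\section{Introduction and statement of results}

The digit sums $s_2(n)$ and $s_3(n)$ usually differ by a constant factor. Deshouillers, Habsieger, Laishram and Landreau \cite{DHLL} asked how close they can nevertheless be for infinitely many $n$. La Bret\`eche, Stoll and Tenenbaum \cite{BST} proved that, for multiplicatively independent bases $a,b$ and any $\tau>0$, the relation
\begin{equation}\label{sim}
s_b(n)\sim\tau s_a(n)
\end{equation}
holds for $\gg x^c$ integers $n\le x$, the relative error being a negative power of $\log n$. Spiegelhofer \cite{Sp23} then showed that $s_2(n)=s_3(n)$ infinitely often. Drmota and Spiegelhofer \cite{DS} showed that $(s_2(n),s_3(n))$ takes all large values in any closed cone inside the open quadrant. Recently Jelinek \cite{Je} turned \eqref{sim} into an equality for all independent bases and all rational $\tau$.

In these results $n$ is free to be any integer. We show that the solutions can be found among the squares, the cubes, or the values of any given polynomial, and that only congruences stand in the way of exact equality. In degree at least $2$ we know of no earlier result for an atypical ratio, even in the approximate form \eqref{sim}.

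Throughout, $P$ is an integer-valued polynomial of degree $d\ge1$ with positive leading coefficient, and $n$ is large enough that $P(n)>0$. Put
\[
\tau_g:=\frac{g-1}{2\log g}\quad(g\ge2),\qquad \tau_0:=\frac{\tau_b}{\tau_a}.
\]
For almost all $n$ we have $s_g(P(n))\sim d\tau_g\log n$ (cf.\ \cite{DE}), so the typical ratio is $\tau_0$. Call a pair $(K_a,K_b)$ of positive integers \emph{admissible} if some integer $n_0$ satisfies
\[
P(n_0)\equiv K_a \pmod{a-1},\qquad P(n_0)\equiv K_b\pmod{b-1}.
\]
Since $s_g(m)\equiv m\pmod{g-1}$, every value of $(s_a(P(n)),s_b(P(n)))$ is admissible.

To define our exponent, let $v_p$ be the $p$-adic valuation and set
\[
\varrho:=\min_{p\mid b}\frac{v_p(a)\log b}{v_p(b)\log a},\qquad
\varphi(z):=\sum_{k=1}^d\min(1,kz),\qquad
\Psi(z):=\frac{\varphi(1-\varrho+\varrho z)}{\varphi(z)}\quad(0<z\le1).
\]
We have $\varrho=0$ for coprime bases. In general $\varrho<1$: as $\sum_{p\mid b}v_p(a)\log p\le\log a$, the inequality $\varrho\ge1$ would force $v_p(a)/\log a=v_p(b)/\log b$ for all $p$, contrary to independence. Since $\varphi$ is concave and strictly increasing, $\Psi$ decreases strictly from $\infty$ to $1$. For $\tau\ge\tau_0$, define $c_d(a,b;\tau)$ as the solution of
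\[
\Psi(z)=\tau/\tau_0 .
\]
For $\tau<\tau_0$, put $c_d(a,b;\tau):=c_d(b,a;1/\tau)$. For example,
\[
c_1(2,3;1)\approx0.7925,\qquad c_2(2,3;1)=\frac{\log3}{\log2}-1\approx0.5850,\qquad c_3(2,3;1)\approx0.4591 .
\]

\begin{theorem}\label{main}
Let $a,b\ge2$ be multiplicatively independent.
\begin{enumerate}
\item[(i)] For every $T>1$, all but finitely many admissible pairs with $1/T\le K_b/K_a\le T$ are of the form $(s_a(P(n)),s_b(P(n)))$.
\item[(ii)] Let $\tau>0$ and $c<c_d(a,b;\tau)$. As $x\to\infty$, there are $\gg x^c$ integers $n\le x$ such that
\[
s_b(P(n))=\tau s_a(P(n))+O(1).
\]
The error term can be replaced by $o(1)$ if $\tau$ is irrational, and by $0$ if $\tau=K_b/K_a$ for some admissible pair.
\item[(iii)] If $\tau\ne\tau_0$, there is $c'(\tau)<1$ such that $|s_b(P(n))/s_a(P(n))-\tau|\le\frac12|\tau-\tau_0|$ holds for only $\ll x^{c'(\tau)}$ integers $n\le x$. One can take $c'(\tau)\ll(\log\tau)/\tau$ as $\tau\to\infty$.
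\end{enumerate}
\end{theorem}

The condition for exact equality in (ii) is also necessary. It always holds for $\tau=1$, and it holds for every rational $\tau$ when $P(0)=0$.

\begin{corollary}
Let $a,b$ be multiplicatively independent. For every $P$, the equation $s_a(P(n))=s_b(P(n))$ has infinitely many solutions. For every $d\ge1$, the ratio $s_b(n^d)/s_a(n^d)$ takes each positive rational value infinitely often.
\end{corollary}

We do not determine the true exponent. For large $\tau$ we have $c_d(a,b;\tau)\asymp1/\tau$, so (ii) and (iii) locate it within a factor $O(\log\tau)$. When $P(n)=n$, larger exponents than $c_1$ can be obtained by biasing the individual digits of $n$ \cite{BST,Je}, but such a bias is lost on applying a nonlinear polynomial. Our constants are ineffective, because we use Ridout's theorem.

We end this introduction with a word on the method. We take $n=Av+u$, where $A$ is a power of $a$. This opens gaps in the base $a$ expansion of $P(n)$, and their lengths can be adjusted so as to centre both digit sums at the target. Recentring by a power of one base comes from \cite{Sp23}, and the use of $p$-adic Diophantine approximation in this setting from \cite{DS,Je}. Substitutions that separate the terms of a polynomial appear in \cite{DT,HLS}.

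Hitting the target exactly requires cancellation in exponential sums of the type met in Gelfond's problem on polynomial values, here in two bases and over very short intervals. The published estimates concern squares \cite{MR}, cubes in base $2$ \cite{Spc} and large bases \cite{DMR}, so we prove the one we need (Proposition~\ref{window}). Like Spiegelhofer \cite{Sp20} in the linear case, we remove digits by repeated use of the Cauchy--Schwarz inequality and end with a Gowers-type average, as studied by Konieczny \cite{Ko}. What makes this possible in every degree is an induction with variables of very unequal lengths (Lemma~\ref{cubes}).

\section{Proof}

\subsection{Lower bound}

\subsubsection{Notation and classical tools}
We write $\T=\R/\Z$, $\e(y)=e^{2\pi iy}$ and $[H]=\Z\cap[1,H]$. The fractional part of $y$ is $\langle y\rangle$, and $\|y\|$ is the distance from $y$ to $\Z$. The digit of \emph{rank} $i\ge1$ of an integer $X\ge0$ in base $g$ is
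\[
\dg_{g,i}(X):=\lfloor g\langle X/g^i\rangle\rfloor .
\]
The discrepancy of a real random variable $Y$ is the supremum of $|\PP(\langle Y\rangle\in I)-|I||$ over intervals $I\subset[0,1)$. Constants may depend on $a,b,P$ and on parameters declared fixed. The letter $\delta$ denotes a positive constant, not always the same.

We use the following three results.

\smallskip
\noindent(W) \emph{Weyl's inequality} (see \cite[Proposition 4.3]{GT}, together with the Erd\H os--Tur\'an inequality). There is $\kappa=\kappa(d)>0$ with the following property. Let $t$ be uniform on $[H]$, let $f(t)=\sum_{k\le d}\alpha_kt^k$ be a real polynomial, and let $M\ge1$. Suppose that, for some $k\ge1$, we have $\|h\alpha_k\|\ge MH^{-k}$ for all $h\in[M]$. Then both $|\E\,\e(f(t))|$ and the discrepancy of $f(t)$ are $\ll M^{-\kappa}$.

\smallskip
\noindent(H) \emph{Polynomial recurrence} (see \cite{Sc}; the case $m>1$ follows by iteration). Given $D,m\ge1$, there is $C$ such that, for all $\beta\in\R^m$ and $0<\vartheta<\frac12$, some $q\in[\vartheta^{-C}]$ satisfies $\max_\mu\|\beta_\mu q^D\|\le\vartheta$.

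\smallskip
\noindent(R) \emph{Ridout's theorem} (\cite{Ri}; see also \cite[\S6.2]{BG}). Let $y^*$ be the largest divisor of $y$ coprime to $ab$. For fixed $\vartheta>0$ and distinct positive integers $y,y'$, we have $|y-y'|\gg y^{1-\vartheta}/(y^*y'^*)$.

\subsubsection{Recentring}
Given an admissible pair, choose $n_0$ as in the definition, so large that $P^{(k)}(n_0)>0$ for $0\le k\le d$. Finitely many values of $n_0$ serve for all pairs. Replace $P(n)$ by $P(M_0n+n_0)$, where $M_0$ is $d!\,(a-1)(b-1)$ times a high power of $ab$. We may then assume that $P(n)=\sum_{k\le d}\lambda_kn^k$ has positive integer coefficients, that $(a-1)(b-1)$ divides $\lambda_k$ for $k\ge1$, and that $v_p(\lambda_0)<\dots<v_p(\lambda_d)$ for every $p\mid ab$. With $P_k:=P^{(k)}/k!$, it follows that
\begin{equation}\label{val}
v_p(P_k(u))=v_p(\lambda_k)\qquad(u\in\Z,\ p\mid ab).
\end{equation}

Fix $0<z_0<1$ and $0<\eps\le z_0/(20d)$. All estimates below are uniform for $z\in[z_0,1]$, as $L\to\infty$. Let $A$ be the largest power of $a$ not exceeding $e^{(1-z)L}$, and put $V:=\lfloor e^{zL}\rfloor$, $U:=\lfloor e^{\eps L}\rfloor$. Take $u$ and $v$ independent and uniform on $U+[U]$ and $[V]$ respectively, and set
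\begin{equation}\label{X}
X:=P(Av+u)=\sum_{k=0}^dA^kv^kP_k(u).
\end{equation}
Put $\varrho_a:=1$ and $\varrho_b:=\varrho$. For $g\in\{a,b\}$, the power $g^i$ divides $A^k$ exactly when $i\log g\le k\varrho_g\log A$. Call the rank $i$ \emph{active} in base $g$ if $i\log g$ lies in one of the intervals
\[
I_{g,k}:=\big[k\varrho_g(1-z)L,\ (k+(d-k)\eps)L\big]\qquad(0\le k\le d).
\]
Their union has measure $\varphi_{g,\eps}(z)L$, where
\[
\varphi_{g,\eps}(z):=d\eps+\sum_{k=1}^d\min\big\{1-\eps,\ k(1-\varrho_g+\varrho_gz)+(d-k)\eps\big\}.
\]

\begin{lemma}\label{mean}
Let $g\in\{a,b\}$.
\begin{enumerate}
\item[(a)] If an interval $\mathcal J$ of ranks contains exactly $J$ active ranks, then
\[
\E\Big|\sum_{i\in\mathcal J}\dg_{g,i}(X)-\tfrac12(g-1)J\Big|\ll\sqrt L .
\]
In particular, $\E|s_g(X)-\tau_g\varphi_{g,\eps}(z)L|\ll\sqrt L$.
\item[(b)] If $\ell\asymp L$, the probability that $X$ has $\ell-1$ consecutive digits equal to $g-1$ is $\ll e^{-\delta L}$.
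\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=\Delta(i)$ be the distance from $i\log g$ to the set of endpoints of the $I_{g,k}$. Suppose that $i$ is inactive and that $\Delta$ exceeds a suitable constant. The terms of \eqref{X} whose interval lies to the right of $i\log g$ are divisible by $g^i$, and the others add up to less than $g^{i-1}$. Hence $\dg_{g,i}(X)=0$.

We claim that, for some constant $\delta_1>0$,
\begin{equation}\label{disc}
X/g^i\ \text{ has discrepancy }\ll e^{-\delta_1\Delta(i)}\quad\text{whenever $i$ is active.}
\end{equation}
Let $i\log g\in I_{g,k}$. We may assume that $\Delta$ is large. If $k=0$, then $e^\Delta\le g^i\ll U^de^{-\Delta}$. We fix $v$ and apply (W), with $M=e^{\Delta/2}$, to the leading coefficient $\lambda_d/g^i$ in the variable $u$.

If $k\ge1$, we fix $u$ and consider the coefficient $\alpha=A^kP_k(u)/g^i$ of $v^k$. We have $\alpha\gg e^\Delta V^{-k}$. Choose $p\mid g$ with $v_p(a)/\log a=\varrho_gv_p(g)/\log g$. By \eqref{val}, $-v_p(\alpha)\ge\Delta/\log g-O(1)$. Put $M=e^{\delta\Delta}$ with $\delta$ small. Then $M\le V^{1/10}$, $\alpha\ge MV^{-k}$, and $h\alpha\notin\Z$ for $h\in[M]$. If $h\alpha\le\frac12$, we have $\|h\alpha\|\ge\alpha$. Otherwise apply (R) to $y=hA^kP_k(u)$ and the multiple $y'$ of $g^i$ nearest to $y$. Since $y^*\le hP_k(u)$ and $y'^*\le2h\alpha$, we obtain
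\[
\|h\alpha\|\gg y^{-\vartheta}/(hP_k(u))\gg V^{-1/2}
\]
for $\vartheta$ small. In both cases (W) applies, and \eqref{disc} follows.

By \eqref{disc}, a block of $m$ consecutive digits whose highest rank $i$ is active is uniformly distributed, up to an error $O(g^me^{-\delta_1\Delta(i)})$ in total variation. For $\sqrt L\le2^\nu\ll L$, cut the active ranks of $\mathcal J$ with $2^\nu\le\Delta(i)<2^{\nu+1}$ into $O(1)$ blocks of length at most $\delta_12^{\nu-1}/\log g$. Each block contributes $O(2^{\nu/2})$ to the expectation in (a). The ranks with $\Delta(i)<2\sqrt L$ contribute $O(\sqrt L)$. Summing over $\nu$ gives (a).

A run as in (b) contains a block of $\gg L$ ranks with $\Delta(i)\gg L$, and these ranks must be active. After the block is shortened by a constant factor, its digits are uniform up to $O(e^{-\delta L})$. There are $O(L)$ possible positions, so (b) follows.
\end{proof}

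Our main task is to prove the following statement.

\begin{proposition}\label{local}
Suppose that $K_g:=\tau_g\varphi_{g,\eps}(z)L$ is an integer congruent to $\lambda_0$ modulo $g-1$, for $g=a$ and $g=b$. If $L$ is large enough, then
\[
\PP\big(s_a(X)=K_a,\ s_b(X)=K_b\big)\gg1/L .
\]
\end{proposition}

Let us deduce (i) and (ii) from it. Each $n$ has at most $U$ representations as $Av+u$. Hence the pair $(K_a,K_b)$ is attained by $\gg e^{zL}/L$ integers $n\ll e^L$. The function $\Psi_\eps:=\varphi_{b,\eps}/\varphi_{a,\eps}$ is continuous, satisfies $\Psi_\eps(1)=1$, and tends to $\Psi$ uniformly on $[z_0,1]$ as $\eps\to0$.

For (i), we may assume by symmetry that $\tau_0\le K_b/K_a\le T$. Choose $z_0$, then $\eps$, so that $\Psi_\eps(z_0)>T/\tau_0$. We can then solve
\begin{equation}\label{solve}
\Psi_\eps(z)=\frac{K_b}{\tau_0K_a},\qquad L=\frac{K_a}{\tau_a\varphi_{a,\eps}(z)}
\end{equation}
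with $z\in[z_0,1]$, and the proposition applies once $K_a$ is large.

For (ii), we may assume that $\tau\ge\tau_0$. Put $c^*=c_d(a,b;\tau)$ and $z_0=c^*/2$. Fix a small $\vartheta>0$ with $(1-2\vartheta)(c^*-\vartheta)>c$. The admissible pairs are the positive points of a nonempty union of cosets of $(a-1)\Z\times(b-1)\Z$. So we can choose one with
\[
K_a\sim(1-\vartheta)\tau_a\varphi(c^*)\log x,\qquad 0\le K_b-\tau K_a\ll1 .
\]
If $\tau$ is irrational, equidistribution lets us make the last difference $o(1)$. If $\tau$ is the ratio of an admissible pair, we make it $0$ by multiplying that pair by an integer congruent to $1$ modulo $(a-1)(b-1)$. Now $\Psi$ is strictly decreasing. Hence, for $\eps$ small and $x$ large, \eqref{solve} has a solution with $z\ge c^*-\vartheta$ and $1-2\vartheta\le L/\log x\le1-\vartheta/2$. This gives $\gg x^c$ integers $n\le x$, as required.

\subsubsection{Cubes}
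Let $\CC$ denote complex conjugation, and let $t$ be a random variable with finitely many values. An \emph{$r$-cube over $t$} is a random family $(t_\omega)_{\omega\in\{0,1\}^r}$, each member of which has the law of $t$, such that
\begin{equation}\label{cs}
|\E F(t)|^{2^r}\le\operatorname{Re}\E\prod_\omega\CC^{|\omega|}F(t_\omega)
\end{equation}
for every complex function $F$. When $t$ is uniform on $[H]$, we speak of a cube over $[H]$. An \emph{edge in direction $k$} is a pair of indices that differ only in the $k$th coordinate. By the Cauchy--Schwarz inequality, two copies of $t$ drawn independently from its conditional law given another variable form a $1$-cube.

Cubes can be multiplied. Let $y_0,\dots,y_s$ be independent. Draw $y_0$, and then, for $\nu=1,\dots,s$ in turn, draw an $r_\nu$-cube $(y_{\nu,\omega_\nu})$ over $y_\nu$ whose law may depend on the points already drawn. For any map $f$, the points
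\[
f(y_0,y_{1,\omega_1},\dots,y_{s,\omega_s})
\]
form an $(r_1+\dots+r_s)$-cube over $f(y_0,\dots,y_s)$. Indeed, at stage $\nu$ one fixes the points already drawn and the variables $y_{\nu+1},\dots,y_s$, applies \eqref{cs} in the variable $y_\nu$, and averages using H\"older's inequality.

We shall build cubes on which a phase of degree $d$ moves freely, while all the digits of given polynomials of lower degree cancel. This needs two preliminary lemmas.

\begin{lemma}\label{couple}
Fix $m\ge0$ and let $N\ge2$ be an integer. Let $(\phi,\phi_1,\dots,\phi_m)$ be a random point of $\T^{m+1}$ such that
\[
\big|\E\,\e(k\phi+k_1\phi_1+\dots+k_m\phi_m)\big|\le N^{-2m-3}\qquad(1\le k\le N^2,\ |k_\mu|\le N^2).
\]
On an extension of the probability space there are independent variables $\zeta\in\T$ and $\xi\in\T^m$, with $\zeta$ uniform, such that
\[
\|\phi-\zeta\|\le1/N,\qquad\|\phi_\mu-\xi_\mu\|\le1/N\quad(1\le\mu\le m)
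\]
with probability $1-O(1/N)$.
\end{lemma}

\begin{proof}
Define $\xi_\mu$ by adding to $\phi_\mu$ an independent error whose density is the Fej\'er kernel of order $N^2$. This error has norm greater than $1/N$ with probability $O(1/N)$. Let $\mathcal K$ be the joint density of the errors. Its Fourier coefficients are nonnegative and have sum $N^{2m}$. Hence
\[
\E\big|\E(\e(k\phi)\mid\xi)\big|=\int_{\T^m}\big|\E\,\e(k\phi)\mathcal K(y_1-\phi_1,\dots,y_m-\phi_m)\big|\,dy\le N^{-3}\qquad(1\le k\le N^2).
\]
By the Erd\H os--Tur\'an inequality, the discrepancy of $\phi$ given $\xi$ has mean $O(N^{-2})$. So it is at most $1/N$ with probability $1-O(1/N)$. Let $\zeta$ be the value at $\langle\phi\rangle$ of the conditional distribution function of $\langle\phi\rangle$, randomised uniformly over its jumps. Then $\zeta$ is uniform given $\xi$, and $|\zeta-\langle\phi\rangle|$ is at most the conditional discrepancy.
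\end{proof}

To keep (W) available at every scale, we keep leading coefficients close to $\sqrt2$. Since $\|h\sqrt2\|\ge1/(3h)$, the choice $M=H^{1/30}$ in (W) gives the following.

\smallskip
\noindent(W$'$) If $\|\alpha-\sqrt2\|\le1/H$, $k\in[H^{1/30}]$ and $t$ is uniform on $[T]$ with $T\ge H^{1/5}$, then $\E\,\e(k\alpha t^d+f(t))\ll H^{-\kappa/30}$, uniformly over real polynomials $f$ of degree less than $d$.

\begin{lemma}\label{step}
Fix $1\le D<d$ and $m\ge1$. There is $0<\delta_0<1$ such that the following holds for all large $H$. If $\|\alpha-\sqrt2\|\le1/H$ and $\beta\in\R^m$, then some $q\in[\sqrt H]$ satisfies
\[
\|\alpha q^d-\sqrt2\|\le H^{-\delta_0},\qquad\|\beta_\mu q^D\|\le H^{-\delta_0}\quad(1\le\mu\le m).
\]
\end{lemma}

\begin{proof}
Put $\vartheta=H^{-\delta_0}$ and $Q_0=(3/\vartheta)^C$, with $C$ as in (H). Let $t$ be uniform on $[H^{1/4}]$. For each value of $t$, some $q_0\in[Q_0]$ satisfies $\max_\mu\|\beta_\mu(q_0t)^D\|\le\vartheta/3$. Fix a $q_0$ for which this happens with probability at least $1/Q_0$.

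If $\delta_0$ is small, (W$'$) lets us apply Lemma~\ref{couple} with $\phi=\alpha(q_0t)^d$, $\phi_\mu=\beta_\mu(q_0t)^D$ and $N=\lceil Q_0/\vartheta^2\rceil$. The events $\max_\mu\|\xi_\mu\|\le2\vartheta/3$ and $\|\zeta-\sqrt2\|\le\vartheta/2$ are independent. They occur together with probability $\gg\vartheta/Q_0$, which exceeds the exceptional probability $O(1/N)$. So $q=q_0t$ is suitable for some $t$.
\end{proof}

\begin{lemma}\label{cubes}
Fix integers $0\le D<d$, $g\ge2$, $m\ge1$ and $R\ge1$. There are $r\ge1$, $0<\delta<1$ and $H_0$, depending only on $D,d,g,m,R$, such that the following holds for all integers $H\ge H_0$.

Let $\|\alpha-\sqrt2\|\le1/H$. Let $\mathcal F$ and $\mathcal F'$ be sets of at most $m$ real polynomials $f(t,\mathbf z)$ in $1+m$ variables, of total degree at most $d$. Assume that the degree in $t$ is at most $D$ for $f\in\mathcal F$, and at most $d-1$ for $f\in\mathcal F'$. Then there are an $r$-cube $(t_\omega)$ over $[H]$ and a uniform variable $\eta\in\T^r$, on a common probability space, such that with probability at least $1-H^{-\delta}$:
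\begin{enumerate}
\item[(a)] $\|\alpha t_\omega^d-\alpha t_{\mathbf0}^d-\omega\cdot\eta\|\le H^{-\delta}$ for all $\omega$;
\item[(b)] $\|f(t_\omega,\mathbf z)-f(t_{\mathbf0},\mathbf z)\|\le H^{-\delta}$ for all $\omega$, all $f\in\mathcal F'$ and all $\mathbf z\in[H^\delta]^m$;
\item[(c)] for each $i\ge1$ with $g^i\le H^R$ there is a direction such that
\[
\big\|\{f(t_\omega,\mathbf z)-f(t_{\omega'},\mathbf z)\}/g^i\big\|\le H^{-\delta}
\]
for all edges $\{\omega,\omega'\}$ in that direction, all $f\in\mathcal F$ and all $\mathbf z\in[H^\delta]^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $D$, for all $m$ and $R$ at once. For a given $D$ it suffices to treat polynomials that do not involve $\mathbf z$. The general case follows on applying this one to the coefficients of the monomials in $\mathbf z$, and dividing $\delta$ by $d+2$.

Let $D=0$. By (W$'$), Lemma~\ref{couple} applies to $\phi=\alpha t^d$ and the phases $f(t)$, $f\in\mathcal F'$, with $N$ a small power of $H$. Draw $(t_0,\zeta_0)$ and $(t_1,\zeta_1)$ independently from the law of $(t,\zeta)$ given $\xi$. Then $\eta=\zeta_1-\zeta_0$ is uniform, (a) and (b) hold with $r=1$, and (c) is trivial.

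Let $D\ge1$, and let $\beta_f$ be the coefficient of $t^D$ in $f\in\mathcal F$. With $\delta_0$ as in Lemma~\ref{step}, divide the range of $i$ into $s=O(1)$ intervals $W_1,\dots,W_s$, on each of which $g^i$ varies by a factor at most $H^{\delta_0/2}$. Apply Lemma~\ref{step} to the numbers $\beta_f/g^{\max W_\nu}$. We obtain $q_\nu\in[\sqrt H]$ with
\begin{equation}\label{qnu}
\|\alpha q_\nu^d-\sqrt2\|\le H^{-\delta_0},\qquad
\|\beta_fq_\nu^D/g^i\|\le H^{-\delta_0/2}\quad(f\in\mathcal F,\ i\in W_\nu).
\end{equation}
We construct a product of cubes over
\begin{equation}\label{tsum}
t=y_0+q_1y_1+\dots+q_sy_s .
\end{equation}
Here $y_0$ is uniform on $[H]$ and $y_\nu$ is uniform on $[H_\nu]$, where $H_1=\lfloor H^{\delta_0/(4d)}\rfloor$ and $H_1\ge H_2\ge\cdots$ are defined below. We reduce $t$ modulo $H$, which makes it exactly uniform on $[H]$. With probability $1-O(H^{-1/4})$, this reduction changes no vertex.

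Suppose that $y_0$ and the first $\nu-1$ cubes have been drawn. The sum $y_0+\sum_{\mu<\nu}q_\mu y_{\mu,\omega_\mu}$ then takes at most $2^{r_1+\dots+r_{\nu-1}}$ values $w$. For each of them put
\[
\Lambda_w(y,\mathbf z):=w+q_\nu y+\sum_{\mu>\nu}q_\mu z_\mu ,
\]
and form the sets
\begin{align*}
\mathcal F_\nu&:=\{f(\Lambda_w)-\beta_fq_\nu^Dy^D:\ f\in\mathcal F,\ \text{all }w\},\\
\mathcal F'_\nu&:=\{f(\Lambda_w):\ f\in\mathcal F',\ \text{all }w\}\cup\{\alpha\Lambda_w^d-\alpha q_\nu^dy^d:\ \text{all }w\}.
\end{align*}
They have bounded size, and their members have degree in $y$ at most $D-1$ and $d-1$ respectively. Apply the induction hypothesis to them on $[H_\nu]$, with $\alpha q_\nu^d$ in place of $\alpha$, and with a constant $R_\nu$ such that $H_\nu^{R_\nu}\ge H^R$. This is allowed by \eqref{qnu}. It yields constants $r_\nu,\delta_\nu$, a cube $(y_{\nu,\omega_\nu})$ and a variable $\eta_\nu\in\T^{r_\nu}$. Set $H_{\nu+1}:=\lfloor H_\nu^{\delta_\nu}\rfloor$.

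The constants at stage $\nu$ depend only on $s$, on the fixed parameters, and on the constants of earlier stages. In particular the $H_\nu$ are not random, and each exceeds a fixed positive power of $H$. Each $\eta_\nu$ is uniform given the earlier stages, so $\eta=(\eta_1,\dots,\eta_s)$ is uniform. The conclusions of all the stages hold together with probability $1-O(H^{-\delta})$.

Consider two vertices of the product cube that differ only in $\omega_\nu$. They have the same $w$ and the same values of the later variables, and those values lie in $[H_\nu^{\delta_\nu}]$. So the conclusions of stage $\nu$ apply to them. Replacing $\omega_1,\dots,\omega_s$ by $\mathbf0$ one at a time gives (a) and (b). For (c), let $i\in W_\nu$ and take the direction provided for $i$ at stage $\nu$. The term $\beta_fq_\nu^Dy^D/g^i$, which was left out of $\mathcal F_\nu$, has norm at most $H^{-\delta_0/2}H_1^D\le H^{-\delta_0/4}$ by \eqref{qnu}. This completes the induction.
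\end{proof}

\subsubsection{Reduction to a short window}
Let $r,\ell\ge1$, and let $G:\T\to\mathbb C$ depend only on the first $2\ell$ base $b$ digits after the point. Let $w\in\T$, $\eta\in\T^r$ and the integers $y,y_0,y_1\in[0,b^\ell)$ be independent and uniform. Define
\begin{align*}
\NN_r(G)&:=\E\prod_{\omega_0\in\{0,1\}}\ \prod_{\omega\in\{0,1\}^r}\CC^{\omega_0+|\omega|}G\big(w+y_{\omega_0}b^{-2\ell}+\omega\cdot\eta\big)\\
&\phantom{:}=\E_{w,\eta}\Big|\E_y\prod_{\omega\in\{0,1\}^r}\CC^{|\omega|}G\big(w+yb^{-2\ell}+\omega\cdot\eta\big)\Big|^2 .
\end{align*}
Let $\mathcal R_\ell$ be the set of integers that have $\ell-1$ consecutive base $g$ digits equal to $g-1$, for $g=a$ or $g=b$. Put $j_g:=\lfloor(\log U)/(10\log g)\rfloor$.

\begin{proposition}\label{window}
Fix integers $\lambda,R\ge1$. There are $r\ge1$ and $\sigma>0$ with the following property. Let $Q$ be an integer polynomial of degree $d$ with leading coefficient $\lambda$, such that $0\le Q\le U^R$ on $[U]$. Let $2\le\ell\le\sigma\log U$, let $G$ be as above with $|G|\le2$, and let
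\[
F(Y)=G(Y/b^{j_b})\,\e\Big(\sum_{g\in\{a,b\}}\sum_{i\ge1}\theta_{g,i}\dg_{g,i}(Y)\Big),
\]
where the $\theta_{g,i}$ are real and $\theta_{b,i}=0$ for $j_b-2\ell<i\le j_b$. Then, for $u$ uniform on $[U]$,
\[
|\E F(Q(u))|^{2^{r+1}}\le\NN_r(G)+O\big(U^{-\sigma}+\PP(Q(u)\in\mathcal R_\ell)\big),
\]
uniformly in $Q,\ell,G$ and the $\theta_{g,i}$. The same holds with $a$ and $b$ interchanged.
\end{proposition}

\begin{proof}
We may assume that $U$ is large. Write $j=j_b$, $B=b^j$ and $Z=U^\gamma$, where $\gamma>0$ is a small constant. Call an event \emph{likely} if its probability is $1-O(U^{-\delta})$. The constants $\gamma$ and $\delta$ will not depend on $\ell$, and $\sigma$ is chosen last.

Call the rank $i$ \emph{critical} in base $g$ if $B/Z^{d+1}<g^i\le BZ^2$, and let $B_g$ be the largest such power $g^i$. Consider the largest power of $g$ not exceeding $B^{1/d}/Z$, and let $q_g$ be the multiple of it nearest to $(\sqrt2B/\lambda)^{1/d}$. Put $\alpha_g:=\lambda q_g^d/B$ and $H_1:=\lfloor Z^{1/(2d)}\rfloor$. Then $\alpha_g=\sqrt2+O(1/Z)$, and $q_g^d$ is divisible by every $g^i\le B/Z^{d+1}$. Therefore
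\begin{equation}\label{qg}
|\alpha_g-\sqrt2|\le1/H_1,\qquad\|\lambda q_g^dt^d/g^i\|\le1/Z\quad(t\in[H_1],\ i\text{ not critical}).
\end{equation}
We construct a product of three cubes over
\[
u+q_at_1+q_bt_2+q_bt_3 ,
\]
where $t_\nu$ is uniform on $[H_\nu]$ and $H_1\ge H_2\ge H_3$. The variable $t_3$ is not duplicated, and no choice depends on it. As in \eqref{tsum}, we reduce modulo $U$; it is likely that this changes no vertex.

\smallskip
\emph{Step 1: the critical ranks.} Expand
\[
Q(u+q_at_1+q_bt_2+q_bt_3)=\sum_{\mathbf h}Q_{\mathbf h}(u)\,t_1^{h_1}t_2^{h_2}t_3^{h_3}.
\]
Here $Q_{\mathbf0}=Q$, and the other $Q_{\mathbf h}$ have degree less than $d$. We apply Lemma~\ref{couple} with $N=\lceil Z^{d+5}\rceil$ and $\phi=Q(u)/B_b$. The $\phi_\mu$ are all the $Q_{\mathbf h}(u)/B_a$, together with the $Q_{\mathbf h}(u)/B_b$ for $\mathbf h\ne\mathbf0$.

To check the hypothesis, note that each phase to be estimated has leading coefficient $\beta=\lambda(k/B_b+k'/B_a)$ with $1\le k\le N^2$. For a prime $p$ attaining the minimum $\varrho$, we have
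\[
v_p(B_b)-v_p(B_a)\ge(1-\varrho)j-O(1).
\]
Put $M=2^{(1-\varrho)j/2}$ and let $h\in[M]$. For $\gamma$ small, $v_p(h\lambda k)$ is less than this difference, so $h\beta\notin\Z$. Hence $\|h\beta\|\ge1/(B_aB_b)\ge MU^{-d}$. By (W) the exponential sum is $\ll M^{-\kappa}$, which is enough when $\gamma$ is small.

In the base $b$ expansion of $\zeta$, single out the $\ell$ places that correspond to the ranks $j-2\ell<i\le j-\ell$ of $Q(u)$. Draw $(u_0,\zeta_0)$ and $(u_1,\zeta_1)$ independently from the law of $(u,\zeta)$ given $\xi$ and all the other digits of $\zeta$. Then $(u_0,u_1)$ is a $1$-cube, and
\[
\zeta_1-\zeta_0=(y_1-y_0)b^{j-2\ell}/B_b
\]
with $y_0,y_1$ independent uniform integers in $[0,b^\ell)$.

Let $Y_k=Q(u_k+q_at_1+q_bt_2+q_bt_3)$ for $k=0,1$. For critical $i$, the quotient $B_g/g^i$ is an integer not exceeding $Z^{d+3}$. The monomials in $t_1,t_2,t_3$ are at most $Z^{1/2}$. So it is likely that
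\begin{equation}\label{crit}
\Big\|\frac{Y_1-Y_0}{a^i}\Big\|\le\frac1Z,\qquad
\Big\|\frac{Y_1-Y_0-(y_1-y_0)b^{j-2\ell}}{b^i}\Big\|\le\frac1Z
\end{equation}
for all $t_1,t_2,t_3\in[H_1]$ and all ranks $i$ critical in the base concerned. The quantity $(y_1-y_0)b^{j-2\ell-i}$ is an integer if $i\le j-2\ell$, and has modulus less than $b^{-\ell-1}$ if $i>j$.

\smallskip
\emph{Step 2: the other ranks.} Apply Lemma~\ref{cubes} in the variable $t_1$, with $D=d-1$, $g=a$, $\alpha=\alpha_a$ and $\mathbf z=(t_2,t_3)$, so as to cover all $a^i\le U^{R+1}$. Take for $\mathcal F$ the two polynomials $Y_k-\lambda q_a^dt_1^d$, and for $\mathcal F'$ their quotients by $B$. This gives an $r_1$-cube and an exponent $\delta'$. Set $H_2=\lfloor H_1^{\delta'}\rfloor$.

Next apply the lemma in the same way in the variable $t_2$, with $g=b$, $\alpha=\alpha_b$ and $\mathbf z=t_3$. This time $\mathcal F$ consists of the polynomials $Y_k-\lambda q_b^dt_2^d$, with $t_1$ running over the $2^{r_1}$ points just drawn, and $\mathcal F'$ again consists of their quotients by $B$. This gives an $r_2$-cube and an exponent $\delta''$. Set $H_3=\lfloor H_2^{\delta''}\rfloor$ and $r=r_1+r_2$. The two applications together provide a uniform $\eta\in\T^r$, independent of $(y_0,y_1)$.

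Let $Y_{\omega_0,\omega}$ be the values of $Q$ at the vertices of the resulting $(r+1)$-cube, and let $\sigma$ be small. By \eqref{qg}, \eqref{crit} and Lemma~\ref{cubes}(c), the following is likely. For each $g\in\{a,b\}$ and each $i$ with $g^i\le U^{R+1}$, except when $g=b$ and $j-2\ell<i\le j$, there is a direction such that
\[
\|(Y-Y')/g^i\|\le g^{-\ell}
\]
for the two values $Y,Y'$ on every edge in that direction.

If this inequality holds and $\dg_{g,i}(Y)\ne\dg_{g,i}(Y')$, then one of $\langle Y/g^{i-1}\rangle$, $\langle Y'/g^{i-1}\rangle$ is at least $1-g^{1-\ell}$. So $Y$ or $Y'$ lies in $\mathcal R_\ell$. Each vertex value has the law of $Q(u)$, and the digits with $g^i>U^{R+1}$ vanish. Hence, outside an event of probability $O(U^{-\delta}+\PP(Q(u)\in\mathcal R_\ell))$, every digit in the exponential factor of $F$ cancels from the product over the cube. By \eqref{cs},
\[
|\E F(Q(u))|^{2^{r+1}}\le\operatorname{Re}\E\prod_{\omega_0,\omega}\CC^{\omega_0+|\omega|}G(Y_{\omega_0,\omega}/B)+O\big(U^{-\delta}+\PP(Q(u)\in\mathcal R_\ell)\big).
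\]

\smallskip
\emph{Step 3: the window.} Given everything but $t_3$, the quotient $Y_{0,\mathbf0}/B$ is a polynomial in $t_3$ with leading coefficient $\alpha_b$. Use (W$'$) and Lemma~\ref{couple} with $m=0$. It is then likely that this quotient is within $O(U^{-\delta})$ of $w+y_0b^{-2\ell}$ modulo $1$, where $w$ is uniform and independent of $(y_0,y_1,\eta)$. By \eqref{crit} with $i=j$ and Lemma~\ref{cubes}(a),(b), it is likely that
\[
Y_{\omega_0,\omega}/B\equiv w+y_{\omega_0}b^{-2\ell}+\omega\cdot\eta+O(U^{-\delta})\pmod1
\]
at every vertex. The error term changes one of the first $2\ell$ digits with probability $O(b^{2\ell}U^{-\delta})$. For $\sigma$ small, the last expectation of Step 2 is therefore $\NN_r(G)+O(U^{-\sigma})$.
\end{proof}

\subsubsection{Estimates for the window}
For $w\in\T$, let $\Sigma_1(w)$ and $\Sigma_2(w)$ be the sums of its base $b$ digits in the places $1,\dots,\ell$ and $\ell+1,\dots,2\ell$ respectively. Put
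\[
\chi_g(\theta):=\Big(\frac1g\sum_{0\le k<g}\e(k\theta)\Big)^{\ell},\qquad
G_\theta:=\e(\theta\Sigma_1+\theta\Sigma_2),\qquad
G^*_\theta:=\e(\theta\Sigma_1)\{\e(\theta\Sigma_2)-\chi_b(\theta)\}.
\]

\begin{lemma}\label{norms}
Fix $r\ge1$ and $C\ge1$.
\begin{enumerate}
\item[(a)] For all real $\theta$, we have $\NN_r(G_\theta)\ll\exp(-\delta\ell\|(b-1)\theta\|^2)$.
\item[(b)] As $\ell\to\infty$, we have $\NN_r(G^*_\theta)\to0$ uniformly for $|\theta|\le C/\sqrt\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $s$ with $b^s>r+2$, and set
\[
\Gamma(h):=\sum_{k=0}^{r+1}(-1)^k\binom{r+1}ks_b(h+k).
\]
For $h=b^s-1$ and $h=b^{s+1}-1$, the terms with $k\ge1$ agree, while those with $k=0$ differ by $b-1$. So one of these two values of $h$ satisfies $\|\theta\Gamma(h)\|\ge\frac12\|(b-1)\theta\|$. Fix it.

Among the places $\ell+1,\dots,2\ell$, choose $\lfloor\ell/(2s+2)\rfloor$ disjoint blocks of length $2s+2$. Call a block \emph{good} if, read as an integer, it equals $hb^s$ in $w$, equals $b^s$ in every coordinate of $\eta$, and equals $\iota b^s$ in $yb^{-2\ell}$ for some $\iota\in\{0,1\}$. The blocks are good independently, with a constant probability $\varpi>0$.

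In the sum $w+yb^{-2\ell}+\omega\cdot\eta$, a good block equals $(h+\iota+|\omega|)b^s$ plus an incoming carry, which is at most $r+1<b^s$. It produces no outgoing carry. So changing $\iota$ from $0$ to $1$ affects no other block, and multiplies the product over $\omega$ by $\e(-\theta\Gamma(h))$. Averaging first over the bits $\iota$ of the good blocks, we obtain
\[
\NN_r(G_\theta)\le\big(1-\varpi+\varpi|\cos\pi\theta\Gamma(h)|\big)^{\lfloor\ell/(2s+2)\rfloor},
\]
which proves (a).

(b) Cut each of the two groups of $\ell$ places into blocks of length $\asymp\ell^{2/3}$. In each of the $2^{r+1}$ sums $w+y_{\omega_0}b^{-2\ell}+\omega\cdot\eta$, suppress the carries entering the blocks. Each modified block is uniform. Adding a carry of at most $r+1$ alters more than $k$ of its digits with probability $O(b^{-k})$. So the modification changes $\Sigma_1$ and $\Sigma_2$ by $O(\ell^{1/3})$ in mean, and changes $\NN_r(G_\theta^*)$ by $O(|\theta|\ell^{1/3})=o(1)$.

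After the modification, $\Sigma_1$ does not depend on $\omega_0$, so the factors $\e(\theta\Sigma_1)$ cancel. The vector of the $2^{r+1}$ values of $\Sigma_2$ is now a sum of independent vectors, one for each block. The coordinates of each of these are pairwise independent, and each coordinate is the digit sum of a uniform block. The centred third absolute moments add up to $O(\ell^{4/3})=o(\ell^{3/2})$. By Lyapunov's theorem, the vector, centred and divided by $\sqrt\ell$, converges in law to a Gaussian vector with independent coordinates. Each factor $\e(\theta\Sigma_2)-\chi_b(\theta)$ has mean zero. Hence the expectation of the product tends to $0$, uniformly for bounded $\theta\sqrt\ell$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{local}}
For each fixed $v$, Proposition~\ref{window} applies to $Q(u)=P(Av+U+u)$, with $R=\lceil(d+1)/\eps\rceil$. Take $\sigma$ valid for both orders of the bases, and put $\ell=\lfloor\sigma\log U\rfloor\asymp L$. We average over $v$ by H\"older's inequality. By Lemma~\ref{mean}(b), the error term then becomes $O(e^{-\delta L})$.

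Let $s_g^*$ be the sum of the base $g$ digits with the ranks $j_g-2\ell<i\le j_g-\ell$ omitted. For $\theta=(\theta_a,\theta_b)$, put
\[
\Phi(\theta):=\E\,\e\big(\theta_as_a(X)+\theta_bs_b(X)\big),\qquad
\Phi^*(\theta):=\chi_a(\theta_a)\chi_b(\theta_b)\,\E\,\e\big(\theta_as_a^*(X)+\theta_bs_b^*(X)\big).
\]
Thus $\Phi^*$ is the characteristic function of $(s_a^*(X)+S_a,\,s_b^*(X)+S_b)$, where $S_g$ is a sum of $\ell$ independent uniform base $g$ digits and $X,S_a,S_b$ are independent.

Let $\mathcal D$ be the rectangle $|\theta_g|\le1/(2g-2)$, $g\in\{a,b\}$. Proposition~\ref{window} and Lemma~\ref{norms}(a), applied in each base, give
\[
\Phi(\theta)\ll e^{-\delta L|\theta|^2}\qquad(\theta\in\mathcal D).
\]
Because of the factors $\chi_g$, the same bound holds for $\Phi^*$ on all of $[-\frac12,\frac12]^2$. Moreover,
\begin{align*}
\Phi(\theta)-\Phi^*(\theta)={}&\E\,\e(\theta_as_a(X))\big\{\e(\theta_bs_b(X))-\chi_b(\theta_b)\e(\theta_bs_b^*(X))\big\}\\
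&+\chi_b(\theta_b)\,\E\,\e(\theta_bs_b^*(X))\big\{\e(\theta_as_a(X))-\chi_a(\theta_a)\e(\theta_as_a^*(X))\big\}.
\end{align*}
The first expectation has the form treated in Proposition~\ref{window}, with $G=G^*_{\theta_b}$. So has the second, with the bases interchanged. By Lemma~\ref{norms}(b), both tend to $0$ uniformly for bounded $\theta\sqrt L$. With the Gaussian bounds above, this gives
\[
\int_{\mathcal D}|\Phi(\theta)-\Phi^*(\theta)|\,d\theta=o(1/L).
\]
We always have $s_g(X)\equiv\lambda_0\equiv K_g\pmod{g-1}$. Fourier inversion therefore yields
\begin{align*}
\PP\big(s_a(X)=K_a,\ s_b(X)=K_b\big)
&=(a-1)(b-1)\int_{\mathcal D}\Phi(\theta)\,\e(-\theta_aK_a-\theta_bK_b)\,d\theta\\
&=(a-1)(b-1)\,\PP\big(S_g=K_g-s_g^*(X)\text{ for }g=a,b\big)+o(1/L).
\end{align*}

The omitted ranks are active, since they correspond to points of $I_{g,0}$. By Lemma~\ref{mean}(a), there is a constant $C$ such that, with probability at least $\frac12$,
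\[
|K_g-s_g^*(X)-\E S_g|\le C\sqrt L\qquad(g=a,b).
\]
By the local limit theorem for sums of independent variables, $S_g$ takes each integer value within $C\sqrt L$ of its mean with probability $\gg1/\sqrt L$. The last probability in the inversion formula is thus $\gg1/L$. This proves Proposition~\ref{local}, and with it parts (i) and (ii) of Theorem~\ref{main}.\qed

\subsection{Upper bound}
Let $n$ be uniform on $[x]$, let $g\in\{a,b\}$, and fix a small $\vartheta>0$. If $x^\vartheta\le g^i\le x^{d-\vartheta}$, then (W), applied to the leading coefficient with $M=x^{\vartheta/2}$, shows that $P(n)/g^i$ has discrepancy $\ll x^{-\kappa\vartheta/2}$. Cut these ranks into a bounded number of blocks of length $\asymp\log x$, each short enough for its digits to be uniform up to $O(x^{-\delta})$ in total variation. Hoeffding's inequality, applied to each block, gives
\[
s_g(P(n))=\{d\tau_g+O(\vartheta)\}\log x
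\]
for all but $O(x^{1-\delta})$ integers $n\le x$. Here $\delta$ depends on $\vartheta$, but the constant in $O(\vartheta)$ does not. Choosing $\vartheta$ small in terms of $|\tau-\tau_0|$ proves the first assertion of (iii).

When $\tau$ is large, every $n$ counted in (iii) satisfies $s_a(P(n))\le2s_b(P(n))/\tau\ll(\log x)/\tau$. So $P(n)$ has $O(\log x)$ digits in base $a$, of which $O((\log x)/\tau)$ are nonzero. There are $\ll x^{O((\log\tau)/\tau)}$ such integers, and $P$ takes each value at most $d$ times. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
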